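\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbf H^1}
\newcommand{\rot}{\operatorname{curl}}
\newcommand{\divv}{\operatorname{div}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Damped Euler--Bardina equations]{A short proof of the sharp bounds for the attractor dimension of the damped Euler--Bardina equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two-sided estimates of Ilyin, Kostianko and Zelik for the fractal dimension of the global attractor of the damped Euler--Bardina equations. The upper bounds are obtained with the same or better constants, in 2D and 3D, for the torus, the whole space and bounded domains. They follow from the inequalities of Cauchy--Schwarz and Jensen. For the lower bound on the 3D torus, the growth rates of perturbations of a Kolmogorov flow are bounded from below by one diagonal entry of a self-adjoint matrix. Neither continued fractions nor Squire's transformation are needed.
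\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

The dimension of the global attractor measures the number of degrees of freedom in the long-time dynamics of a dissipative system. For the equations of hydrodynamics many upper bounds for it are available, see \cite{BV,T}, but few of them are known to be of the right order, especially in three dimensions. One model for which the order is known is the damped Euler--Bardina system
\begin{equation}\label{1.eq}
\left\{\begin{aligned}
&\partial_tu+(\bar u,\nabla)\bar u+\gamma u+\nabla p=g,\\
&u=\bar u-\alpha\Delta\bar u+\nabla q,\qquad \divv\bar u=0.
\end{aligned}\right.
\end{equation}
Here $\gamma>0$ is the Ekman damping coefficient, $\alpha>0$ is the regularization parameter and $g$ is a given force; see \cite{CLT} for the background of the model. We take $d=2$ or $d=3$, and $\Omega$ is one of the following:
\begin{enumerate}
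\item the torus $\T^d=[0,2\pi]^d$, where all fields have zero mean;
\item the whole space $\R^d$;
\item a bounded domain in $\R^d$, with $\bar u|_{\partial\Omega}=0$.
\end{enumerate}
Our unknown is the filtered velocity $v:=\bar u$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm in $L^2$, and use the Euclidean (Frobenius) norm for matrices. The phase space $\HH$ consists of the divergence free fields in $[H^1(\Omega)]^d$, with zero mean in case (1) and belonging to $[H_0^1(\Omega)]^d$ in case (3). It carries the scalar product
$$
(v,w)_\alpha=(v,w)+\alpha(\nabla v,\nabla w).
$$
In case (3) all fields are extended by zero to $\R^d$.

The aim of this paper is a simpler proof of the two main theorems of Ilyin, Kostianko and Zelik \cite{IKZ}. The first is the upper bound.

\begin{theorem}\label{Th.up}
Let $\Omega$ be as above and $g\in[L^2(\Omega)]^d$. Then \eqref{1.eq} generates a semigroup $S(t)$ in $\HH$ which has a global attractor $\mathscr A\Subset\HH$, and
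\begin{equation}\label{1.up}
\dim_F\mathscr A\le\frac1{12\pi}\frac{\|g\|^2}{\alpha^{5/2}\gamma^4}\quad(d=3),\qquad
\dim_F\mathscr A\le\frac1{16\pi}\frac{\|g\|^2}{\alpha^{2}\gamma^4}\quad(d=2).
\end{equation}
If $\Omega=\T^2$ or $\R^2$ and $\rot g\in L^2$, then also
\begin{equation}\label{1.rot}
\dim_F\mathscr A\le\frac1{16\pi}\frac{\|\rot g\|^2}{\alpha\gamma^4}.
\end{equation}
\end{theorem}

The constants in \eqref{1.up} are those of \cite{IKZ}. Estimate \eqref{1.rot} was obtained with the constant $1/(8\pi)$ by Ilyin and Zelik \cite{IZ} for $\T^2$, and in \cite{IKZ} for $\R^2$. The second theorem says that the 3D bound is attained, up to a constant factor, by the Kolmogorov forces
\begin{equation}\label{1.kol}
g_s=\bigl(\gamma^2\lambda(s)\sin sx_3,\,0,\,0\bigr)^T,\qquad s\in\mathbb N.
\end{equation}

\begin{theorem}\label{Th.low}
Let $\Omega=\T^3$, $\gamma>0$ and $0<\alpha\le1/64$. Set
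$$
m=\Bigl\lfloor\frac1{8\sqrt\alpha}\Bigr\rfloor,\qquad s=8m,\qquad\lambda(s)=\frac{32(1+\alpha s^2)}{s}.
$$
Then the attractor corresponding to $g=g_s$ satisfies
\begin{equation}\label{1.low}
\dim_F\mathscr A\ge m^3\ge 2^{-33}\frac{\|g_s\|^2}{\alpha^{5/2}\gamma^4}.
\end{equation}
\end{theorem}

We keep the classical framework of \cite{IKZ,IZ}: volume contraction for the upper bound, and the unstable manifold of a Kolmogorov flow for the lower bound. The existence of the attractor is also proved by the same energy method as in \cite{IKZ}. The simplification concerns the three steps where the real work was done.

\emph{Orthonormal families.} The upper bound rests on an inequality of the type discovered by Lieb \cite{Lieb83}. In \cite{IKZ,IZ} it is derived from the Araki--Lieb--Thirring trace inequality, and \cite{IKZ} also computes the kernel of $(1-\alpha\Delta)^{-2}$ composed with the Helmholtz--Leray projection. We estimate the matrix $\sum_j\theta_j\otimes\theta_j$ instead of its trace $\sum_j|\theta_j|^2$. For this the Cauchy--Schwarz inequality on the Fourier side is enough, in all three settings at once. The computation is a dual form of the familiar Hilbert--Schmidt bound for operators $f(x)h(-i\nabla)$, see \cite{Simon}, whose relevance was noted in \cite{IZ}.

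\emph{Lattice sums.} On the torus one must compare $\sum_{k\ne0}(1+\alpha|k|^2)^{-2}$ with the corresponding integral. In \cite{IKZ} this is done by Poisson summation and numerical evaluation. A later proof \cite{IKZ22} establishes a monotonicity property by means of theta functions. We apply Jensen's inequality on unit cubes. This gives the sharp bound in 2D. In 3D it loses a constant factor, which we can afford because only the symmetric part of $\nabla v$ enters the trace.

\emph{Instability.} In \cite{IKZ}, following Liu \cite{Liu}, the 3D eigenvalue problem is reduced by Squire's transformation to a family of problems on 2D tori of varying size. These are solved by the continued fraction analysis of \cite{IZ}, which goes back to Meshalkin and Sinai \cite{MS}. (A different approach, for the 2D Navier--Stokes equations, uses many well separated unstable vortices \cite{KISZ}.) We arrive at the same type of three-term recurrence directly in 3D, from the Rayleigh equation for the vertical velocity \cite{DR}. The square of the recurrence, restricted to odd indices, is symmetrizable, so its top eigenvalue is at least any diagonal entry. This is an elementary instance of the reduction of a separable Hamiltonian system to a self-adjoint problem, developed in general by Lin and Zeng \cite{LZ}.

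Besides textbook analysis, we quote only three general facts about dynamical systems, all of which \cite{IKZ} uses too. They are stated as Propositions \ref{P.crit}, \ref{P.vol} and \ref{P.unst}. No result on system \eqref{1.eq}, on orthonormal families or on Kolmogorov flows is assumed.

Sections \ref{sec2} and \ref{sec3} contain the a priori estimates and the construction of the attractor. Theorem \ref{Th.up} is proved in \S\ref{sec4} and Theorem \ref{Th.low} in \S\ref{sec5}. The inequality for orthonormal families and the lattice sums are treated in Appendix \ref{secA}.

\section{Well-posedness and a priori estimates}\label{sec2}

Let $b(u,v,w)=((u,\nabla)v,w)$. Since $H^1\subset L^4$, this trilinear form is bounded on $\HH$, and integration by parts gives
\begin{equation}\label{2.skew}
b(u,v,w)=-b(u,w,v),\qquad b(u,v,v)=0.
\end{equation}
Define $B(u,v)\in\HH$ and $f\in\HH$ by $(B(u,v),w)_\alpha=b(u,v,w)$ and $(f,w)_\alpha=(g,w)$ for all $w\in\HH$. Tested against $\HH$, system \eqref{1.eq} becomes the ODE
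\begin{equation}\label{2.ode}
\partial_tv=F(v):=-\gamma v-B(v,v)+f,
\end{equation}
whose right-hand side is a continuous quadratic polynomial on $\HH$.

\begin{proposition}\label{P.en}
Equation \eqref{2.ode} generates a semigroup of smooth maps $S(t):\HH\to\HH$, $t\ge0$. Its solutions satisfy
\begin{gather}
\frac12\frac d{dt}\|v\|_\alpha^2+\gamma\|v\|_\alpha^2=(g,v),\label{2.en}\\
\|v(t)\|_\alpha^2\le e^{-\gamma(t-\tau)}\|v(\tau)\|_\alpha^2+\gamma^{-2}\|g\|^2,\qquad t\ge\tau.\label{2.dis}
\end{gather}
\end{proposition}

\begin{proof}
Local existence, uniqueness and smooth dependence on the data hold for every ODE with a smooth right-hand side. Identity \eqref{2.en} follows from \eqref{2.skew}. Since $2(g,v)\le\gamma\|v\|_\alpha^2+\gamma^{-1}\|g\|^2$, Gronwall's inequality gives \eqref{2.dis}. As $F$ is bounded on bounded sets, the solutions are global.
\end{proof}

\begin{corollary}\label{C.grad}
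Let $v:\R\to\HH$ be a bounded solution of \eqref{2.ode}. Then
\begin{equation}\label{2.grad}
\|\nabla v(t)\|^2\le\frac{\|g\|^2}{\alpha\gamma^2},\qquad t\in\R.
\end{equation}
If $\Omega=\T^2$ or $\R^2$ and $\rot g\in L^2$, then also
\begin{equation}\label{2.rot}
\|\nabla v(t)\|^2\le\frac{\|\rot g\|^2}{\gamma^2},\qquad t\in\R.
\end{equation}
\end{corollary}

\begin{proof}
For \eqref{2.grad}, let $\tau\to-\infty$ in \eqref{2.dis}. For \eqref{2.rot} we first check that $v$ is regular enough. With $\Pi$ the Helmholtz--Leray projection,
$$
v(t)=\int_{-\infty}^te^{-\gamma(t-\tau)}(1-\alpha\Delta)^{-1}\Pi\bigl(g-(v,\nabla)v(\tau)\bigr)\,d\tau .
$$
The term $(v,\nabla)v$ is bounded and continuous in time with values in $L^{3/2}\subset H^{-1/2}$, so the same holds for $v$ in $H^{3/2}\subset L^\infty$. Then $(v,\nabla)v\in C_b(\R,L^2)$, whence $v,\partial_tv\in C_b(\R,H^2)$. We may therefore multiply the equation for $\omega=\rot v$,
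$$
(1-\alpha\Delta)(\partial_t\omega+\gamma\omega)+(v,\nabla)\omega=\rot g,
$$
by $\omega$. This gives \eqref{2.en}, and hence \eqref{2.dis}, with $\omega$ and $\rot g$ in place of $v$ and $g$. It remains to let $\tau\to-\infty$ and use $\|\nabla v\|=\|\omega\|\le\|\omega\|_\alpha$.
\end{proof}

\section{Existence of the global attractor}\label{sec3}

A global attractor is a compact set $\mathscr A$ with $S(t)\mathscr A=\mathscr A$ which attracts every bounded set. The standard criterion is the following, see \cite{BV,T}.

\begin{proposition}\label{P.crit}
Let a semigroup of continuous maps of a Banach space have a bounded absorbing set. Suppose that $S(t_n)v_n^0$ has a convergent subsequence whenever $v_n^0$ is bounded and $t_n\to\infty$. Then the global attractor exists and consists of the values of all bounded complete trajectories.
\end{proposition}

\begin{proposition}\label{P.attr}
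The semigroup of Proposition \ref{P.en} has a global attractor $\mathscr A\Subset\HH$.
\end{proposition}

\begin{proof}
An absorbing ball is provided by \eqref{2.dis}. For compactness we use the energy method of \cite{Ball,MRW}, as in \cite{IKZ}. Let $v_n(t)=S(t+t_n)v_n^0$, $t\ge-t_n$. By \eqref{2.dis} and \eqref{2.ode}, these functions are uniformly bounded and uniformly Lipschitz with values in $\HH$. A diagonal argument gives a subsequence such that $v_n(t)\rightharpoonup v(t)$ in $\HH$ for every $t\in\R$, where $v$ is bounded and Lipschitz.

For fixed $t$, the products $v_n\otimes v_n$ are bounded in $L^2$ and tend to $v\otimes v$ in $L^1_{loc}$ by Rellich's theorem. So they converge weakly in $L^2$, and
$$
b(v_n,v_n,w)=-b(v_n,w,v_n)\to-b(v,w,v)=b(v,v,w),\qquad w\in\HH.
$$
Passing to the limit in the integrated form of \eqref{2.ode}, we see that $v$ is a solution. Now \eqref{2.en}, applied to $v_n$ and to $v$, and dominated convergence give
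\begin{multline*}
\|v_n(0)\|_\alpha^2=e^{-2\gamma t_n}\|v_n^0\|_\alpha^2+2\int_{-t_n}^0e^{2\gamma t}(g,v_n(t))\,dt\\
\to2\int_{-\infty}^0e^{2\gamma t}(g,v(t))\,dt=\|v(0)\|_\alpha^2 .
\end{multline*}
Hence $S(t_n)v_n^0=v_n(0)\to v(0)$ strongly.
\end{proof}

\section{Upper bounds for the dimension}\label{sec4}

We use the volume contraction theorem of Constantin, Foias and Temam \cite{CF,T}, in the form proved for the fractal dimension by Chepyzhov and Ilyin \cite{CI01,CI04}.

\begin{proposition}\label{P.vol}
Let a smooth vector field $F$ on a Hilbert space generate a semigroup with a compact strictly invariant set $\mathscr A$. Let $q$ be a concave function on $[0,\infty)$ such that $q(0)=0$ and $q(n)<0$ for $n>n^*$. Suppose that
$$
\sum_{j=1}^n\langle F'(v)\theta_j,\theta_j\rangle\le q(n)
$$
for all $v\in\mathscr A$, all $n\in\mathbb N$ and all orthonormal families $\{\theta_j\}_{j=1}^n$. Then $\dim_F\mathscr A\le n^*$.
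\end{proposition}

\begin{theorem}\label{Th.M}
Let $M=\max_{v\in\mathscr A}\|\nabla v\|$. Then, for $d=2,3$ and all three types of $\Omega$,
\begin{equation}\label{4.M}
\dim_F\mathscr A\le\frac{d-1}{8\pi d}\,\frac{M^2}{\alpha^{d/2}\gamma^2}.
\end{equation}
\end{theorem}

\begin{proof}
Let $v\in\mathscr A$ and let $\theta_1,\dots,\theta_n$ be orthonormal in $\HH$. Set
$$
P=\sum_{j=1}^n\theta_j\otimes\theta_j,\qquad P_0=P-\frac{\Tr P}d\,I,\qquad e(v)=\frac12(\nabla v+\nabla v^T).
$$
We have $F'(v)\theta=-\gamma\theta-B(v,\theta)-B(\theta,v)$. By \eqref{2.skew}, and since $P$ is symmetric and $\divv v=0$,
$$
\sum_{j=1}^n(F'(v)\theta_j,\theta_j)_\alpha=-\gamma n-\sum_{j=1}^nb(\theta_j,v,\theta_j)=-\gamma n-(P_0,e(v)).
$$
Since $\int\sum_{i,j}\partial_iv_j\,\partial_jv_i\,dx=\|\divv v\|^2=0$, we have Korn's identity $\|e(v)\|^2=\frac12\|\nabla v\|^2$. Next, $|P|\le\sum_j|\theta_j|^2=\Tr P$, so that
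$$
|P_0|^2=|P|^2-\frac{(\Tr P)^2}d\le\frac{d-1}d\,|P|^2.
$$
(The factor $(d-1)/d$ appears in a similar way in \cite{Lieb84,IKZ}.) Finally, $\|P\|^2\le n/(4\pi\alpha^{d/2})$ by Theorem \ref{Th.orth} of the Appendix. Therefore
$$
\sum_{j=1}^n(F'(v)\theta_j,\theta_j)_\alpha\le q(n):=-\gamma n+M\Bigl(\frac{d-1}{8\pi d}\,\frac n{\alpha^{d/2}}\Bigr)^{1/2}.
$$
The function $q$ is concave and is negative when $n$ exceeds the right-hand side of \eqref{4.M}. So Proposition \ref{P.vol} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th.up}]
The attractor exists by Proposition \ref{P.attr}, and each of its points lies on a bounded complete trajectory. The constant in \eqref{4.M} equals $1/(12\pi)$ for $d=3$ and $1/(16\pi)$ for $d=2$. Thus \eqref{2.grad} gives \eqref{1.up}, and \eqref{2.rot} gives \eqref{1.rot}.
\end{proof}

\section{The lower bound on $\T^3$}\label{sec5}

Let $m$, $s$ and $\lambda(s)$ be as in Theorem \ref{Th.low}, so that
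\begin{equation}\label{5.s}
s=8m,\qquad \tfrac14\le\alpha s^2\le1.
\end{equation}
Consider the shear flow
$$
V=U(x_3)e_1,\qquad U(x_3)=\Lambda\sin sx_3,\qquad\Lambda=\frac{32\gamma}s.
$$
Since $(V,\nabla)V=0$ and $\gamma(1-\alpha\Delta)V=g_s$, it is an equilibrium of \eqref{2.ode}. The linearization at $V$ is $F'(V)=L-\gamma$, where
\begin{equation}\label{5.L}
Lw=-(1-\alpha\Delta)^{-1}\Pi\bigl(U\partial_1w+U'w_3e_1\bigr).
\end{equation}
The operator $L$ is bounded from $\HH$ to $H^2$, so it is compact in $\HH$. We need the following case of the unstable manifold theorem, see \cite[Ch.~5]{BV}.

\begin{proposition}\label{P.unst}
Let $V$ be a zero of a smooth vector field $F$ on a real Hilbert space, and let $F'(V)=L-\gamma$ with $L$ compact and $\gamma>0$. Suppose that the complexification of $L$ has $N$ linearly independent eigenvectors whose eigenvalues have real part greater than $\gamma$. Then there is a $C^1$ manifold of dimension at least $N$, each point of which lies on a solution tending to $V$ as $t\to-\infty$.
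\end{proposition}

By \eqref{2.dis} such solutions are bounded on $\R$. So the manifold lies in $\mathscr A$, and $\dim_F\mathscr A\ge N$. We shall find $N=m^3$ eigenvectors.

\subsection{A three-term recurrence}

\begin{lemma}\label{L.rec}
Let $\delta_n$, $n\in\Z$, be real numbers such that $\delta_n=O(n^{-2})$, $\delta_n\ge0$ for odd $n$, and $\delta_1(\delta_0+\delta_2)<0$. Then there are $\mu>0$ and a sequence $z\ne0$ with $\{n^4z_n\}\in\ell^2(\Z)$ such that
\begin{equation}\label{5.rec}
\delta_n(z_{n-1}-z_{n+1})=\mu z_n\quad(n\in\Z),\qquad \mu^2\ge-\delta_1(\delta_0+\delta_2).
\end{equation}
\end{lemma}

\begin{proof}
In $\ell^2(\Z)$ let $(Jz)_n=z_{n-1}-z_{n+1}$ and $(Dz)_n=\delta_nz_n$. Let $E$ be the diagonal operator with entries $\sqrt{\delta_n}$ for odd $n$ and $0$ for even $n$. Since $J^*=-J$, the compact operator $T=EJDJE$ is self-adjoint. Its diagonal entry with index $1$ is $-\delta_1(\delta_0+\delta_2)>0$. Hence $Ty=\mu^2y$ for some $y\ne0$ and some $\mu>0$ with $\mu^2\ge-\delta_1(\delta_0+\delta_2)$.

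The sequence $x=Ey$ is nonzero and is supported on the odd indices. As $J$ reverses parity, $JDJx$ is also supported on the odd indices, where $D=E^2$. Thus
$$
(DJ)^2x=E^2JDJEy=ETy=\mu^2x.
$$
So $z=\mu x+DJx$ satisfies $DJz=\mu z$, and $z\ne0$ because it equals $\mu x$ on the odd indices. Using $z=\mu^{-1}DJz$ twice, we get $\{n^2z_n\}\in\ell^2$ and then $\{n^4z_n\}\in\ell^2$.
\end{proof}

\subsection{Unstable modes}
For $k\in\Z^3$ let $H_k$ be the subspace of the complexified space $\HH$ formed by the fields with frequencies in $\{k+nse_3:n\in\Z\}$. By \eqref{5.L}, it is invariant under $L$.

\begin{theorem}\label{Th.mode}
Let $k\in\Z^3$ belong to the cube
\begin{equation}\label{5.cube}
4m\le k_1<5m,\qquad0\le k_2<m,\qquad0\le k_3<m.
\end{equation}
Then $L$ has an eigenvector in $H_k$ with a real eigenvalue $\sigma>\gamma$.
\end{theorem}

\begin{proof}
\emph{Step 1: the vertical component.} Let $G=U\partial_1w+U'w_3e_1$. Since $\divv w=0$, we have $\divv G=2U'\partial_1w_3$. Using $\Delta\Pi G=\Delta G-\nabla\divv G$ and $U''=-s^2U$, we obtain
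$$
-\Delta(1-\alpha\Delta)(Lw)_3=\Delta(U\partial_1w_3)-2\partial_3(U'\partial_1w_3)=U(\Delta+s^2)\partial_1w_3.
$$
For $w\in H_k$ let $\phi_n(w)$ be the Fourier coefficient of $w_3$ at the frequency $k+nse_3$, and set
$$
\kappa_n=|k+nse_3|^2,\qquad\beta_n=\kappa_n(1+\alpha\kappa_n),\qquad
\delta_n=\frac{\kappa_n-s^2}{\beta_n}=\frac{1-s^2/\kappa_n}{1+\alpha\kappa_n}.
$$
In this notation the last identity reads
\begin{equation}\label{5.four}
\beta_n\phi_n(Lw)=\frac{\Lambda k_1}2\bigl(\beta_{n+1}\delta_{n+1}\phi_{n+1}(w)-\beta_{n-1}\delta_{n-1}\phi_{n-1}(w)\bigr).
\end{equation}

\emph{Step 2: the coefficients.} Clearly $\delta_n=O(n^{-2})$. By \eqref{5.cube},
$$
\kappa_0\le27m^2,\qquad80m^2\le\kappa_1\le107m^2,\qquad\kappa_n\ge(4m)^2+(7m)^2>s^2\quad(n\ne0).
$$
Hence $\delta_n>0$ for $n\ne0$, and $\delta_2\le(1+\alpha\kappa_2)^{-1}\le(1+\alpha\kappa_0)^{-1}$. Since $s^2=64m^2$ and $\alpha m^2\le1/64$,
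$$
\delta_1\ge\frac{1-64/80}{1+107/64}>\frac1{16},\qquad
-(\delta_0+\delta_2)\ge\frac{s^2/\kappa_0-2}{1+\alpha\kappa_0}\ge\frac{64/27-2}{1+27/64}>\frac14.
$$
So Lemma \ref{L.rec} gives a solution $z$ of \eqref{5.rec} with $\mu>1/8$, and
$$
\sigma:=\frac{\Lambda k_1\mu}2>\frac12\cdot\frac{32\gamma}s\cdot\frac s2\cdot\frac18=\gamma.
$$

\emph{Step 3: a left eigenvector.} Since $\beta_n=O(n^4)$, the functional
$$
\ell(w)=\sum_{n\in\Z}\beta_nz_n\phi_n(w)
$$
is bounded on $H_k$. It is not zero: if $z_n\ne0$ and $\xi=k+nse_3$, it does not vanish on the divergence free field $(-\xi_3,0,\xi_1)^Te^{i\xi\cdot x}$. By \eqref{5.four} and \eqref{5.rec},
$$
\ell(Lw)=\frac{\Lambda k_1}2\sum_{n\in\Z}\beta_n\delta_n(z_{n-1}-z_{n+1})\phi_n(w)=\sigma\ell(w).
$$
Thus $L-\sigma$ does not map $H_k$ onto itself. As $L$ is compact and $\sigma\ne0$, the Fredholm alternative shows that $\sigma$ is an eigenvalue of $L$ in $H_k$.
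\end{proof}

\subsection{Proof of Theorem \ref{Th.low}}
The cube \eqref{5.cube} contains $m^3$ lattice points. Since $0\le k_3<s$, the corresponding spaces $H_k$ are mutually orthogonal. Theorem \ref{Th.mode} and Proposition \ref{P.unst} therefore give $\dim_F\mathscr A\ge m^3$. By \eqref{5.s}, $\lambda(s)\le2^6/s$ and $\alpha^{-1/2}\le2s$. Hence
$$
\frac{\|g_s\|^2}{\alpha^{5/2}\gamma^4}=\frac{4\pi^3\lambda(s)^2}{\alpha^{5/2}}\le2^7\cdot\frac{2^{12}}{s^2}\cdot(2s)^5=2^{24}s^3=2^{33}m^3,
$$
which proves \eqref{1.low}.\qed

\begin{remark}
Deleting the variable $x_2$ and the index $k_2$, we obtain by the same proof $\dim_F\mathscr A\ge m^2\ge1/(256\alpha)$ on $\T^2$. Here $\|g_s\|^2\le C\alpha\gamma^4$ and $\|\rot g_s\|^2\le C\gamma^4$ with an absolute constant $C$. This recovers the result of \cite{IZ} that the 2D estimates are sharp as $\alpha\to0$.
\end{remark}

\appendix
\section{An inequality for $H^1$-orthonormal families}\label{secA}

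\begin{theorem}\label{Th.orth}
Let $d=2,3$ and let $\theta_1,\dots,\theta_n\in\HH$ be orthonormal with respect to $(\cdot,\cdot)_\alpha$. Then $P=\sum_{j=1}^n\theta_j\otimes\theta_j$ satisfies
\begin{equation}\label{A.P}
\|P\|^2\le\frac n{4\pi\alpha^{d/2}}.
\end{equation}
\end{theorem}

\begin{proof}
After extension by zero, we may assume that $\Omega=\R^d$ or $\T^d$. Let $\widehat\theta(\xi)=(2\pi)^{-d/2}\int\theta(x)e^{-i\xi\cdot x}dx$, and let $d\xi$ denote the Lebesgue measure on $\R^d$ or the counting measure on $\Z^d$, respectively. Put $h(\xi)=(1+\alpha|\xi|^2)^{-1}$ for $\xi\ne0$ and $h(0)=0$. Then $\widehat\theta_j=\sqrt h\,\psi_j$, where the $\psi_j$ are orthonormal in $L^2(d\xi)$. Consequently
$$
\Psi(\xi,\eta)=\sum_{j=1}^n\psi_j(\xi)\otimes\psi_j(\eta)\qquad\text{satisfies}\qquad\iint|\Psi|^2\,d\xi\,d\eta=n.
$$
The convolution formula gives
$$
\widehat P(p)=(2\pi)^{-d/2}\int\sqrt{h(\xi)h(p-\xi)}\;\Psi(\xi,p-\xi)\,d\xi.
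$$
By the Cauchy--Schwarz inequality, and since $\int h(\xi)h(p-\xi)\,d\xi\le\int h^2d\xi$,
$$
|\widehat P(p)|^2\le(2\pi)^{-d}\int h^2d\xi\cdot\int|\Psi(\xi,p-\xi)|^2d\xi.
$$
Integrating in $p$, we get $\|P\|^2\le n(2\pi)^{-d}\int h^2d\xi$. So it suffices to know that
\begin{equation}\label{A.h}
\int h^2d\xi\le\frac\pi\alpha\quad(d=2),\qquad\int h^2d\xi\le\frac{2\pi^2}{\alpha^{3/2}}\quad(d=3).
\end{equation}
On $\R^2$ and $\R^3$ the integral equals $\pi/\alpha$ and $\pi^2/\alpha^{3/2}$, respectively. The periodic case is the next lemma.
\end{proof}

\begin{lemma}\label{L.lat}
The sum $\Sigma_d=\sum_{k\in\Z^d\setminus\{0\}}(1+\alpha|k|^2)^{-2}$ satisfies the bounds in \eqref{A.h} for all $\alpha>0$.
\end{lemma}

\begin{proof}
The function $\varphi(t)=(1+\alpha t)^{-2}$ is convex and decreasing on $[0,\infty)$. Let $Q_k$ be the unit cube centred at $k\ne0$. On $Q_k$ we have $|x|\ge\frac12$, and the mean value of $|x|^2$ is $|k|^2+d/12\le|k|^2+\frac14$. Hence the nonnegative functions $|x|^2-\frac14$ and $\frac45|x|^2$ both have mean value at most $|k|^2$ on $Q_k$. By Jensen's inequality,
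$$
\varphi(|k|^2)\le\int_{Q_k}\varphi\bigl(|x|^2-\tfrac14\bigr)dx,\qquad
\varphi(|k|^2)\le\int_{Q_k}\varphi\bigl(\tfrac45|x|^2\bigr)dx.
$$
Summing the first inequality for $d=2$ and the second for $d=3$, we obtain
\begin{align*}
\Sigma_2&\le\int_{|x|\ge1/2}\varphi\bigl(|x|^2-\tfrac14\bigr)dx=\pi\int_0^\infty\varphi(t)\,dt=\frac\pi\alpha,\\
\Sigma_3&\le\int_{\R^3}\varphi\bigl(\tfrac45|x|^2\bigr)dx=\Bigl(\frac54\Bigr)^{3/2}\frac{\pi^2}{\alpha^{3/2}}<\frac{2\pi^2}{\alpha^{3/2}}.\qedhere
\end{align*}
\end{proof}

\end{document}
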